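\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1\,|\,#2\rangle}
\newcommand{\ta}{\widetilde{\alpha}}
\DeclareMathOperator{\DHR}{DHR}
\DeclareMathOperator{\Bim}{Bim}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\id}{id}

\title{Symmetry channels as partial traces over lattice solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

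\begin{document}

\begin{abstract}
We give a direct proof of the theorem of Evans and Jones that a physical boundary subalgebra $B$ of a quasi-local algebra $A$ determines a fusion category which acts on $A$ by solitonic bimodules, and whose fusion ring acts by bounded spread quantum channels with fixed points $B$. A defect carries two left actions of $A$, obtained by moving it to either end of the lattice. We define its channel to be the partial trace of one action with respect to the other. Complete positivity is then visible from the definition, and the fusion rules, the fixed points and the classification of all $B$-bimodular channels follow from short computations with localized bases. We use neither Q-system completion nor the structure theory of convolution algebras.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Finite non-invertible symmetries of (1+1)D quantum systems are described by unitary fusion categories. Evans and Jones \cite{EJ} showed that on an infinite lattice the whole symmetry can be reconstructed from the inclusion $B\subseteq A$ of the symmetric observables in the quasi-local algebra. In the language of SymTFT, $B$ lives on the physical boundary, the braided category $\DHR(B)$ of \cite{Jon} describes the bulk, and the algebra object $A\in\DHR(B)$ describes the topological boundary. They call $B$ a \textit{physical boundary subalgebra} when it fits this picture (Definition \ref{def:boundary}).

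The purpose of this paper is to give a simpler proof of their reconstruction theorem. Parts (1)--(3) below are \cite[Theorem 1]{EJ}, and part (4) is the sharper form obtained in \cite[Section 3.4]{EJ}. We write $d_X$ for the quantum dimensions and $N_{XY}^Z$ for the fusion rules. A \textit{channel} is a unital completely positive map $A\to A$.

\begin{thmintro}[Symmetry from a physical boundary]\label{thm:main}
Let $B\subseteq A$ be a physical boundary subalgebra, and let $\cC$ be the category of right $A$-modules in $\DHR(B)$.
\begin{enumerate}
\item $\cC$ is a unitary fusion category, and $\cZ(\cC)\cong\DHR(B)$.
\item There is a canonical fully faithful unitary tensor functor $\cC\to\Bim(A)$, whose image consists exactly of the solitonic bimodules.
\item There are channels $\lambda_X$, $X\in\Irr(\cC)$, of bounded spread, such that
$$\lambda_{\one}=\id,\qquad \lambda_X\lambda_Y=\sum_{Z\in\Irr(\cC)}\frac{d_Z}{d_Xd_Y}N_{XY}^Z\,\lambda_Z .$$
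Their set of common fixed points is $B$.
\item Every $B$-bimodular channel is a convex combination of the $\lambda_X$ in exactly one way.
\end{enumerate}
\end{thmintro}

The proof in \cite{EJ} rests on three earlier theories. Q-system completeness of C*-correspondences \cite{CHJP} turns internal modules into bimodules over $A$. The theory of completely positive multipliers \cite{JP,HJLW} identifies the $B$-bimodular completely positive maps with the positive cone of a convolution algebra. Finally, the computation in \cite{BJ} labels the minimal idempotents of that algebra by $\Irr(\cC)$ and determines how they compose.

We replace all three by one lemma and one formula. The lemma says that on any $X\in\cC$ the left action of $B$ extends to $A$ in two ways, $\pi_X^-$ and $\pi_X^+$: to act with a local operator, commute it past a basis of $X$ localized far to its left, or far to its right. The first action makes $X$ a soliton, which gives (2). As a dualizable bimodule, this soliton has an $A$-valued partial trace $\Tr_X$ on its algebra of right module maps. The formula applies that trace to the \textit{other} action:
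$$\lambda_X=d_X^{-1}\,\Tr_X\circ\,\pi_X^+ .$$
This is a $*$-homomorphism compressed by an isometry, so it is a channel. The fusion rules hold because the trace over $X\boxtimes_A Y$ can be taken one factor at a time. The fixed points are the operators on which the two actions agree. Such operators braid trivially with everything, and therefore lie in $B$.

With the formal definition in \cite{EJ}, the equivalence in (1) is part of the hypothesis. The introduction of \cite{EJ}, and the later paper \cite{JY}, ask instead that $A$ be a Lagrangian algebra. Our channels also prove the theorem from that starting point.

\begin{thmintro}\label{thm:lagrangian}
Let $B\subseteq A$ be a local subalgebra such that $\DHR(B)$ is modular. Then $\cC$ is a unitary fusion category, parts (2) and (3) of Theorem \ref{thm:main} hold, and the following are equivalent.
\begin{enumerate}
\item[(a)] $B$ is a physical boundary subalgebra.
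\item[(b)] The channels $\lambda_X$, $X\in\Irr(\cC)$, are linearly independent.
\item[(c)] $A$ is a Lagrangian algebra in $\DHR(B)$.
\end{enumerate}
\end{thmintro}

\subsection{Remarks}
Our contribution is the proof, and its ingredients have a history. Extending a sector by transporting it to infinity goes back to Roberts, and is the basis of $\alpha$-induction for nets of subfactors \cite{LRe,BE}; the lattice solitons are those of \cite{EJ}. Up to normalization, $\Tr_X$ is the standard left inverse of \cite{LRo}, studied for C*-bimodules in \cite{KPW}. Okada and Tachikawa \cite{OT} observed on physical grounds that creating a defect and its dual gives a Stinespring form for the action of a non-invertible symmetry. Seifnashri and Shao \cite{SS} obtain channels by sweeping lattice defects. Our formula implements this picture for an abstract inclusion.

Hypergroups of channels were introduced for conformal nets by Bischoff \cite{Bis}, and sums like our coefficient $t_X(\Psi)$ in Proposition \ref{prop:expansion} occur in his work with Rehren \cite{BR}. The closest algebraic work is that of Dong, Ng, Ren and Xu \cite{DNRX}, who let the fusion ring of $A$-modules act on a condensable algebra $A$ in a modular category and prove a Schur--Weyl duality for this action. The categorical form of (a)$\Leftrightarrow$(c) is due to Davydov, M\"uger, Nikshych and Ostrik \cite{DMNO}. We do not use any of these results. The applications in \cite{EJ} to tensor product chains and to symmetric states are not treated here.

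\subsection{Structure of the paper}
Section \ref{sec:prelim} contains the definitions and the standard facts we quote. Section \ref{sec:solitons} constructs the two actions. Section \ref{sec:channels} constructs the channels and completes the proof of Theorem \ref{thm:main}. Section \ref{sec:lagrangian} proves Theorem \ref{thm:lagrangian}.

\section{Local subalgebras and their bimodules}\label{sec:prelim}

We work in the setting of \cite{EJ}. A quasi-local algebra over $\mathbb{Z}$ is a unital C*-algebra $A$ with unital C*-subalgebras $A_I$ indexed by the finite intervals. These increase with $I$, have dense union, and commute for disjoint intervals, and $A_\varnothing=\mathbb{C}1$. They need not be finite dimensional. (Weak Haag duality for $A$ is implied by (L2) below.) We write $I^{+R}$ for the $R$-neighborhood of $I$. A map $\Psi:A\to A$ has \textit{bounded spread} if there is an $R$ with $\Psi(A_I)\subseteq A_{I^{+R}}$ for all $I$.

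For a unital C*-subalgebra $B\subseteq A$, put $B_I=B\cap A_I$, and let $B_{I^c}$ be the C*-algebra generated by the $B_J$ with $J\cap I=\varnothing$.

\begin{defn}
We call $B$ a \textit{local subalgebra} if the following hold.
\begin{enumerate}
\item[(L1)] $\bigcup_I B_I$ is dense in $B$.
\item[(L2)] There is an integer $R\ge0$ with $(B_{I^c})'\cap A\subseteq A_{I^{+R}}$ for all $I$. For $I=\varnothing$ this says $B'\cap A=\mathbb{C}1$.
\item[(L3)] There is a faithful conditional expectation $E:A\to B$ such that, for all sufficiently long $I$, some finite set $\{b_i\}\subseteq A_I$ satisfies $a=\sum_i b_iE(b_i^*a)$ for all $a\in A$.
\end{enumerate}
\end{defn}

Throughout the paper $B\subseteq A$ is a local subalgebra, and $R$, $E$, $\{b_i\}$ are as above. We write $I\ll J$ when $I$ is to the left of $J$ at distance greater than $R$. We will use Watatani's identity \cite{Wat}
\begin{equation}\label{eq:casimir}
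\sum_i ab_i\otimes b_i^*=\sum_i b_i\otimes b_i^*a\qquad\text{in }A\otimes_BA .
\end{equation}
It holds because both sides equal $\sum_{i,k}b_k\otimes E(b_k^*ab_i)b_i^*$. In particular $\mu:=\sum_ib_ib_i^*$ is central in $A$, so it is a strictly positive scalar.

\subsection{Localized bases}
For unital C*-algebras $P,Q$, a $P$-$Q$ \textit{correspondence} is a right Hilbert $Q$-module $X$ with a unital $*$-homomorphism from $P$ to the algebra $\cL(X)$ of adjointable operators. We write $\Bim(A)$ for the tensor category of $A$-$A$ correspondences. A \textit{basis} of $X$ is a finite set $\{c_j\}$ with $x=\sum_jc_j\ip{c_j}{x}$ for all $x\in X$.

An inner product module with a basis has the form $pQ^n$ for a projection $p$. So it is complete, right linear maps between such modules are adjointable, and the tensor product $\boxtimes$ of such correspondences is the algebraic balanced tensor product. The tensor product of two bases is a basis.

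A vector $x$ in a $B$-$B$ bimodule is \textit{localized in $I$} if $bx=xb$ for all $b\in B_{I^c}$.

\begin{defn}
A correspondence is \textit{localizable} if it has a basis localized in $I$ for all sufficiently long $I$.
\begin{enumerate}
\item A \textit{DHR bimodule} is a localizable $B$-$B$ correspondence.
\item A \textit{defect} is a localizable $B$-$A$ correspondence.
\item A \textit{soliton} is a localizable $A$-$A$ correspondence whose basis localized in $I$ can be chosen to commute also with every $A_J$ with $J$ to the right of $I$.
\end{enumerate}
\end{defn}

Morphisms are bimodule maps in each case. The solitons form the category called $\DHR_-(A|B)$ in \cite{EJ}. All three classes are closed under direct sums and summands, and the first and third under tensor products, as one sees by taking unions, projections and products of bases.

By \cite{Jon}, the category $\DHR(B)$ of DHR bimodules has a unitary braiding, given by
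\begin{equation}\label{eq:braiding}
\sigma_{V,W}(v_j\boxtimes w_k)=w_k\boxtimes v_j
\end{equation}
whenever the basis $\{v_j\}$ is localized sufficiently far to the left of the basis $\{w_k\}$.

\subsection{The boundary condition}
By (L3), $A$ with the inner product $E(a^*a')$ is an algebra object in $\DHR(B)$. It is commutative by \eqref{eq:braiding} and locality. Let $\cC$ be the category of its right modules $(X,m_X)$ in $\DHR(B)$. Its tensor product is $\otimes_A$, where each module is given the left action $m_X\sigma_{X,A}^{-1}$, and its unit $\one$ is $A$.

The free module functor $\alpha(W)=W\boxtimes_BA$ is a tensor functor, and it lifts to a braided functor $\ta:\DHR(B)\to\cZ(\cC)$. Identifying $w$ with $w\boxtimes1$ gives $\alpha(W)\otimes_AX=W\boxtimes_BX$ and $X\otimes_A\alpha(W)=X\boxtimes_BW$, and the half-braiding of $\ta(W)$ is then $\sigma_{W,X}$.

\begin{defn}[{\cite[Section 3.3]{EJ}}]\label{def:boundary}
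A local subalgebra $B\subseteq A$ is a \textit{physical boundary subalgebra} if $\DHR(B)$ is a fusion category and $\ta$ is an equivalence.
\end{defn}

\subsection{Facts about fusion categories}
A unitary braided fusion category is \textit{modular} if every object $V$ with $\sigma_{W,V}\sigma_{V,W}=1$ for all $W$ is a direct sum of copies of the unit. Besides semisimplicity and Frobenius reciprocity, we use three textbook facts about a unitary fusion category $\mathcal{D}$.

\begin{enumerate}
\item[(F1)] Each object $X$ has a \textit{standard solution} $r_X:\one\to X\otimes\overline X$, $s_X:\one\to\overline X\otimes X$ of the conjugate equations, unique up to a unitary on $\overline X$. It satisfies $r_X^\dagger r_X=d_X$ and $(1\otimes s_X^\dagger)(r_X\otimes1)=1_X$. One may take $r_{X\oplus Y}=r_X\oplus r_Y$ and $r_{X\otimes Y}=(1\otimes r_Y\otimes1)r_X$. See \cite{LRo} or \cite[Section 2.2]{NT}.
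\item[(F2)] $\cZ(\mathcal{D})$ is modular \cite{Mug}.
\item[(F3)] There is an $L\in\cZ(\mathcal{D})$, with underlying object $\bigoplus_{X\in\Irr(\mathcal{D})}X\otimes\overline X$, such that $\Hom_{\cZ(\mathcal{D})}(V,L)\cong\Hom_{\mathcal{D}}(V,\one)$ for all $V\in\cZ(\mathcal{D})$ \cite[Section 9.2]{EGNO}. Taking $V=L$ gives $\dim\End(L)=|\Irr(\mathcal{D})|$.
\end{enumerate}

In Theorem \ref{thm:main}, (F3) is needed only for the uniqueness in part (4).

\section{Solitons from defects}\label{sec:solitons}

In this section we show that modules, defects and solitons are the same thing. The main step is to move a defect out of the way of a local operator.

\begin{lem}\label{lem:extend}
Let $X$ be a defect. There are unique unital $*$-homomorphisms $\pi_X^\pm:A\to\cL(X)$ such that, for $a\in A_K$ and $x\in X$ localized in $I$,
\begin{equation}\label{eq:extend}
\pi_X^-(a)x=xa\ \text{ if }I\ll K,\qquad\quad \pi_X^+(a)x=xa\ \text{ if }K\ll I .
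\end{equation}
Both extend the left action of $B$, and both are intertwined by all morphisms of defects.
\end{lem}

\begin{proof}
By symmetry it suffices to treat $\pi_X^-$. For $a\in A_K$, choose a basis $\{c_j\}$ localized in some $J\ll K$ and set
$$\pi_X^-(a)x=\sum_jc_j\,a\,\ip{c_j}{x}.$$
Suppose $x$ is localized in $I\ll K$, and let $H\ll K$ be the smallest interval containing $I$ and $J$. Then $\ip{c_j}{x}$ commutes with $B_{H^c}$. By (L2) it lies in $A_{H^{+R}}$, so it commutes with $a$. This proves \eqref{eq:extend}.

A module map is determined by its values on a basis. Hence \eqref{eq:extend} shows that $\pi_X^-(a)$ does not depend on any choice and is multiplicative in $a$. The defining formula shows that $\pi_X^-$ is unital and preserves adjoints. It is therefore contractive on each $A_K$, and extends uniquely to $A$. For $b\in B_K$ we have $\pi_X^-(b)c_j=c_jb=bc_j$, so by (L1) it extends the action of $B$. Finally, morphisms preserve localization, so they intertwine by \eqref{eq:extend}.
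\end{proof}

If $W\in\DHR(B)$ has basis $\{w_k\}$, then $\alpha(W)$, with its $A$-valued inner product, has basis $\{w_k\boxtimes1\}$. So it is a defect. Conversely, if a defect $X$ has basis $\{c_j\}$, then $\{c_jb_i\}$ is a basis for the inner product $E(\ip{\cdot}{\cdot})$. So $X$ is also an object of $\cC$. For $a\in A$, $x\in X$ and $w\in W$ we have
\begin{align}
\pi_X^+(a)x&=m_X\sigma_{A,X}(a\boxtimes x), &\pi_X^-(a)x&=m_X\sigma_{X,A}^{-1}(a\boxtimes x),\label{eq:module}\\
\pi_{\alpha(W)}^+(a)(w\boxtimes1)&=\sigma_{A,W}(a\boxtimes w), &\pi_{\alpha(W)}^-(a)(w\boxtimes1)&=\sigma_{W,A}^{-1}(a\boxtimes w).\label{eq:free}
\end{align}
Indeed, the two sides of each equation are right $B$-linear maps on $A\boxtimes_BX$ or $A\boxtimes_BW$. By \eqref{eq:braiding} and \eqref{eq:extend}, they agree when $a=b_i$ and the second vector belongs to a $B$-basis localized far to the right (for $+$) or to the left (for $-$).

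\begin{prop}\label{prop:solitons}
The action $\pi^-$ defines a unitary tensor equivalence between $\cC$ and the category of solitons. If $\DHR(B)$ is a fusion category, then so is $\cC$.
\end{prop}

\begin{proof}
The functor from defects to $\cC$ just described preserves adjoints. It is fully faithful, since the morphisms on both sides are the $B$-$A$ bimodule maps. For $M\in\cC$, the map
$$M\to\alpha(M),\qquad x\mapsto\mu^{-1}\sum_ixb_i\boxtimes b_i^*,$$
is a $B$-$A$ bimodule map by \eqref{eq:casimir}, and is a right inverse of $m_M$. Thus $M$ is isomorphic to a summand of the defect $\alpha(M)$, and the functor is an equivalence.

A defect with the left action $\pi^-$ is a soliton: given a long interval $I$, use a basis localized in $I$ with its last $R$ sites removed. Conversely, a soliton is a defect, and the left action of $a\in A_K$ agrees with $\pi^-(a)$ on a basis localized far to the left of $K$. By Lemma \ref{lem:extend}, defects and solitons therefore form the same category.

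By \eqref{eq:module}, $\pi^-$ is the left action used to define $\otimes_A$, so the two tensor products are the same quotient of $X\boxtimes_BY$. This identification is unitary: the quotient map $q:X\boxtimes_BY\to X\boxtimes_AY$ has adjoint $x\boxtimes y\mapsto\sum_ixb_i\boxtimes b_i^*y$, so $\mu^{-1/2}q$ is a coisometry.

Now let $\DHR(B)$ be fusion. The morphism spaces of $\cC$ are subspaces of those of $\DHR(B)$, so $\cC$ is semisimple. Its unit has endomorphism algebra $B'\cap A=\mathbb{C}$. Each simple object is a summand of $\alpha(W)$ for some simple $W$, and $\alpha(W)$ has the dual $\alpha(\overline W)$. So there are finitely many simple objects, and all have duals.
\end{proof}

\section{Channels from solitons}\label{sec:channels}

From now on $\DHR(B)$ is a fusion category, and objects of $\cC$ are regarded as solitons. We abbreviate $\pi_X^-(a)\in\cL(X)$ to $a$, and $\pi_X^+$ to $\pi_X$. Unadorned tensor products of solitons are over $A$.

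\subsection{The partial trace}
Any $T\in\cL(X)$ gives an operator $T\boxtimes1$ on $X\boxtimes\overline X$, whether or not $T$ commutes with the left action. We can therefore make the following definition.

\begin{defn}
For $X\in\cC$ and $T\in\cL(X)$, set
$$\Tr_X(T)=r_X^\dagger(T\boxtimes1)r_X\in\cL(A)=A .$$
Put $\Lambda_X=\Tr_X\circ\,\pi_X$, and $\lambda_X=d_X^{-1}\Lambda_X$ for $X\neq0$.
\end{defn}

By (F1), $\Tr_X$ does not depend on the standard solution. It is completely positive, with $\Tr_X(1)=d_X$ and $\Tr_X(aTa')=a\Tr_X(T)a'$ for $a,a'\in A$. It is also faithful. Indeed, if $\Tr_X(T^*T)=0$ then $(T\boxtimes1)r_X=0$, and the conjugate equation gives
$$T=(1\boxtimes s_X^\dagger)\big(((T\boxtimes1)r_X)\boxtimes1\big)=0 .$$

\begin{ex}\textbf{Finite groups.}
Let $\gamma$ be an on-site action of a finite group $G$ on a spin chain $A$, and let $B=A^G$. Factor $\gamma_g=\gamma_g^{\le0}\gamma_g^{>0}$ into its actions on the two half-chains. Let $X$ be $A$ with the left action twisted by $(\gamma_g^{\le0})^{-1}$. Then $\cL(X)=A$, $\Tr_X=\gamma_g^{\le0}$ and $\pi_X=\gamma_g^{>0}$. So $\lambda_X=\gamma_g$, with each factor of the formula supplying half of the symmetry.
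\end{ex}

\begin{prop}\label{prop:action}
Each $\lambda_X$ is a $B$-bimodular channel with $\lambda_X(A_K)\subseteq A_{K^{+R}}$. The map $\Lambda_X$ depends only on the isomorphism class of $X$, and
$$\Lambda_{\one}=\id,\qquad\Lambda_{X\oplus Y}=\Lambda_X+\Lambda_Y,\qquad\Lambda_{X\boxtimes Y}=\Lambda_X\Lambda_Y .$$
\end{prop}

\begin{proof}
By construction $\lambda_X$ is a channel. It is $B$-bimodular because $\pi_X(b)=b$ for $b\in B$. So $\lambda_X(A_K)$ commutes with $B_{K^c}$, and (L2) bounds the spread. Invariance and additivity follow from (F1), since morphisms intertwine $\pi$. We have $\Lambda_\one=\id$ because the basis $\{1\}$ of $A$ is localized everywhere.

For the product, let $a\in A_K$ and fix a long interval $I$ with $K^{+R}\ll I$. Choose a basis $\{c_j\}$ of $X$ localized in $I$, and write $r_X(1)=\sum_jc_j\boxtimes\bar c_j$ with $\bar c_j\in\overline X$. For all $y\in Y$,
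$$\pi_{X\boxtimes Y}(a)(c_j\boxtimes y)=c_j\boxtimes\pi_Y(a)y ,$$
since both sides are right linear in $y$ and equal $c_j\boxtimes ya$ when $y$ is localized in $I$. Using $r_{X\boxtimes Y}(1)=\sum_jc_j\boxtimes r_Y(1)\boxtimes\bar c_j$, we obtain
\begin{align*}
\Lambda_{X\boxtimes Y}(a)&=r_X^\dagger(1\boxtimes r_Y^\dagger\boxtimes1)\sum_jc_j\boxtimes(\pi_Y(a)\boxtimes1)r_Y(1)\boxtimes\bar c_j\\
&=r_X^\dagger\sum_jc_j\Lambda_Y(a)\boxtimes\bar c_j\\
&=\Lambda_X(\Lambda_Y(a)).
\end{align*}
The last step is \eqref{eq:extend} for $\Lambda_Y(a)\in A_{K^{+R}}$. The identity extends to $A$ by continuity.
\end{proof}

\subsection{Fixed points}
Let $D=\sum_{X\in\Irr(\cC)}d_X^2$ and consider the average
$$F=\frac1D\sum_{X\in\Irr(\cC)}d_X\Lambda_X .$$
Since $\sum_Xd_XN_{XY}^Z=\sum_Xd_XN_{YX}^Z=d_Yd_Z$, Proposition \ref{prop:action} gives $F\lambda_Y=\lambda_YF=F$. Thus $F$ is an idempotent channel whose range is the space $A^\cC$ of common fixed points. It is faithful, because the term $X=\one$ gives $F(a)\ge a/D$ for $a\ge0$.

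\begin{prop}\label{prop:fixed}
We have $A^\cC=\{a\in A:\pi_X(a)=a\text{ for all }X\in\cC\}$. If $\DHR(B)$ is modular, then $A^\cC=B$ and $F=E$.
\end{prop}

\begin{proof}
If $\pi_X(a)=a$ then $\lambda_X(a)=a$. For the converse we use the usual multiplicative domain argument. Let $a\in A^\cC$ and $T=\pi_X(a)-a\in\cL(X)$. Then
$$\Tr_X(T^*T)=\Lambda_X(a^*a)-\Lambda_X(a)^*a-a^*\Lambda_X(a)+d_Xa^*a=\Lambda_X(a^*a)-d_Xa^*a .$$
The right side is killed by $F$. As $F$ and $\Tr_X$ are faithful, $T=0$.

Being the range of the idempotent $F$, the space $A^\cC$ is a summand of $A$ in $\DHR(B)$. Taking $X=\alpha(W)$ above and using \eqref{eq:free}, we see that $\sigma_{A,W}$ and $\sigma_{W,A}^{-1}$ agree on $A^\cC\boxtimes_BW$ for every $W$. If $\DHR(B)$ is modular, it follows that $A^\cC$ is a direct sum of copies of $B$. It is then generated over $B$ by elements of $B'\cap A=\mathbb{C}1$, so $A^\cC=B$.

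In that case $F(a)=\sum_iF(b_i)E(b_i^*a)=E(ha)$, where $h=\sum_iF(b_i)b_i^*$. By \eqref{eq:casimir}, $h$ commutes with $B$, so it is a scalar. Setting $a=1$ gives $h=1$.
\end{proof}

\subsection{The simplex of channels}
The two actions also give an explicit expansion of any $B$-bimodular map in terms of the $\lambda_X$.

\begin{prop}\label{prop:expansion}
Suppose $\DHR(B)$ is modular, and let $\Psi:A\to A$ be $B$-bimodular. For $X\in\Irr(\cC)$, the operator $t_X(\Psi)=\sum_i\Psi(b_i)\pi_X(b_i^*)\in\cL(X)$ is a scalar, and
$$\Psi=\sum_{X\in\Irr(\cC)}\frac{d_X^2}{D}\,t_X(\Psi)\,\lambda_X .$$
If $\Psi$ is completely positive, then $t_X(\Psi)\ge0$.
\end{prop}

\begin{proof}
Applying the $B$-balanced map $u\otimes v\mapsto\Psi(u)\pi_X(v)$ to \eqref{eq:casimir} gives
\begin{equation}\label{eq:key}
\sum_i\Psi(ab_i)\,\pi_X(b_i^*)=t_X(\Psi)\,\pi_X(a)\qquad(a\in A).
\end{equation}
For $a\in B$ this says that $t_X(\Psi)$ commutes with $B$. So it is an endomorphism of the simple defect $X$, hence a scalar.

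Apply $\frac{d_X}{D}\Tr_X$ to \eqref{eq:key} and sum over $X$. The right side becomes the asserted expansion, evaluated at $a$. Since $F=E$, the left side becomes
$$\sum_i\Psi(ab_i)E(b_i^*)=\Psi\Big(a\sum_ib_iE(b_i^*)\Big)=\Psi(a).$$
Finally, take $a=b_k^*$ in \eqref{eq:key}, multiply on the left by $\pi_X(b_k)$, and sum over $k$. This gives
$$\mu\,t_X(\Psi)=\sum_{k,i}\pi_X(b_k)\,\Psi(b_k^*b_i)\,\pi_X(b_i)^*,$$
which is positive when $\Psi$ is completely positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Parts (1) and (2) follow from Proposition \ref{prop:solitons} and Definition \ref{def:boundary}. By (F2), $\DHR(B)\cong\cZ(\cC)$ is modular, so (3) follows from Propositions \ref{prop:action} and \ref{prop:fixed}.

By Proposition \ref{prop:expansion}, a $B$-bimodular channel is a non-negative combination of the $\lambda_X$, and evaluating at $1$ shows that the coefficients sum to $1$. For uniqueness, let $L\in\cZ(\cC)$ be as in (F3). For all $W\in\DHR(B)$,
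\begin{equation}\label{eq:adjoint}
\Hom_{\cZ(\cC)}(\ta(W),L)\cong\Hom_\cC(\alpha(W),\one)\cong\Hom_{\DHR(B)}(W,A).
\end{equation}
As $\ta$ is an equivalence, $\ta(A)\cong L$. Hence the space $\End_{\DHR(B)}(A)$ of $B$-bimodular maps has dimension $|\Irr(\cC)|$. The $\lambda_X$ span it, so they form a basis.
\end{proof}

By part (4), the $\lambda_X$ are exactly the extreme $B$-bimodular channels. They are therefore the same maps as the symmetry channels of \cite{EJ}.

\section{Lagrangian algebras}\label{sec:lagrangian}

Suppose $\DHR(B)$ is modular. A module $X\in\cC$ is \textit{local} if $m_X\sigma_{A,X}\sigma_{X,A}=m_X$. By \eqref{eq:module}, this means $\pi_X(a)=a$ for all $a\in A$. The algebra $A$ is \textit{Lagrangian} if $\one$ is its only simple local module (see \cite{DMNO} for the equivalent formulation by dimensions). The operator $\mu^{-1}t_X(\id)$ used below is the projection onto local modules of Kirillov and Ostrik \cite{KO}.

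\begin{proof}[Proof of Theorem \ref{thm:lagrangian}]
The first assertions are Propositions \ref{prop:solitons}, \ref{prop:action} and \ref{prop:fixed}. We proved (a)$\Rightarrow$(b) at the end of the last section.

(b)$\Rightarrow$(c). If $X$ is simple and local, then $\lambda_X=\id=\lambda_\one$, so $X\cong\one$.

(c)$\Rightarrow$(b). For $\Psi=\id$, equation \eqref{eq:key} reads $a\,t_X(\id)=t_X(\id)\,\pi_X(a)$. So the scalar $t_X(\id)$ vanishes unless the simple object $X$ is local, while $t_\one(\id)=\mu$. The linear map $\tau(\Phi)=\mu^{-1}\sum_ib_i\Phi(b_i^*)$ therefore satisfies
$$\tau(\Lambda_X)=\mu^{-1}\Tr_X(t_X(\id))=\delta_{X,\one}\qquad(X\in\Irr(\cC)).$$
By Proposition \ref{prop:action}, $\tau(\Lambda_X\Lambda_{\overline Y})=\delta_{X,Y}$ for $X,Y\in\Irr(\cC)$, which gives linear independence.

(b)$\Rightarrow$(a). The functor $\ta$ is faithful because $w\mapsto w\boxtimes1$ is injective. By duality, it suffices to check fullness on morphisms $g:\ta(W)\to\one$. Write $g(w\boxtimes a)=f(w)a$, where $f:W\to A$ is $B$-bimodular. We must show that $f$ takes values in $B$. Let $\{w_k\}$ be a basis of $W$ localized in $I$, so that $f(w_k)\in A_{I^{+R}}$ by (L2). Given $X\in\cC$, let $\{x_l\}$ be a $B$-basis of $X$ localized far to the right of $I$. Since $g$ respects the half-braidings, \eqref{eq:braiding} and \eqref{eq:extend} give
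$$f(w_k)\,x_l=x_l\,f(w_k)=\pi_X(f(w_k))\,x_l .$$
So $f(w_k)\in B$ by Proposition \ref{prop:fixed}, and $\ta$ is fully faithful.

Now \eqref{eq:adjoint} shows that $\ta(A)$ is a summand of $L$. By (b), Proposition \ref{prop:expansion} and (F3), both objects have endomorphism algebras of dimension $|\Irr(\cC)|$, so $\ta(A)\cong L$. Let $V\in\cZ(\cC)$ be simple. Its underlying object is a summand of some $\alpha(W)$, so
$$\Hom_{\cZ(\cC)}(V\boxtimes\ta(\overline W),L)\cong\Hom_\cC(V,\alpha(W))\ne0 .$$
Thus $V$ is a summand of $L\boxtimes\ta(W)\cong\ta(A\boxtimes_BW)$. Since $\ta$ is fully faithful, $V$ lies in its essential image.
\end{proof}

\end{document}
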